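\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\newcommand{\bdel}{\boldsymbol\delta}
\newcommand{\bet}{\boldsymbol\eta}
\DeclareMathOperator{\df}{def}
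\title{Etzion's conjecture for linear diameter perfect Lee codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $\Z^n$ contains no linear diameter perfect Lee code of even minimum distance $d\ge8$ when $n\ge3$. This settles the remaining linear cases of Etzion's conjecture. With the known results for odd $d$ and for $d=6$, it follows that a linear diameter perfect Lee code with $d\ge3$ exists exactly when $n\le2$, $d\le4$, or $(n,d)\in\{(3,6),(11,6)\}$. In graph-theoretic terms, no bipartite abelian Cayley graph of even degree at least six and diameter at least four attains the corresponding Moore bound.
\end{abstract}

\section{Introduction}\label{sec:intro}

Give $\Z^n$ the Lee norm $\|\bx\|=\sum_i|x_i|$, and let $B_n(r)$ be the ball of radius $r$ about the origin. An \emph{anticode} of diameter $d-1$ is a set whose points are at mutual distance at most $d-1$. For $d=2r+1$ a largest anticode is $B_n(r)$. For $d=2r+2$ it is the \emph{double Lee sphere}
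\[
 D_n(r)=B_n(r)\cup(\be_1+B_n(r)),\qquad
 |D_n(r)|=\sum_{i\ge0}2^{i+1}\binom{n-1}{i}\binom{r+1}{i+1};
\]
see~\cite{HA,ZG}. If a subgroup $L\le\Z^n$ has minimum distance at least $d$, then every such anticode embeds in $\Z^n/L$. When a largest anticode fills the quotient, $L$ is a \emph{linear diameter perfect Lee code}, or a linear $DPL(n,d)$ code. For odd $d$ these are the linear perfect Lee codes. For even $d$ they are the lattice tilings by $D_n(r)$ in which all translation vectors have even norm.

Diameter perfect codes were introduced by Ahlswede, Aydinian, and Khachatrian~\cite{AAK}, and were studied in the Lee metric by Etzion, Vardy, and Yaakobi~\cite{EVY} and by Etzion~\cite{Etzion}. They exist whenever $n\le2$ or $d\le4$; see~\cite{GW,Etzion,HA}. Minkowski's densest lattice packing of octahedra~\cite{Minkowski} supplies a $DPL(3,6)$ code. Etzion asked whether there is any other example with $n\ge3$ and $d>4$. The negative answer was stated as Etzion's conjecture by Horak and AlBdaiwi~\cite{HA}. Its odd-distance half is the Golomb--Welch conjecture~\cite{GW}, surveyed in~\cite{HK}.

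That half is now a theorem. Leung and Zhou~\cite{LZ} treated linear codes with $d=5$. Chen, Huang, and Luo proved the conjecture for all linear codes~\cite{CHL}, and then for arbitrary codes~\cite{CHL2}. Neither of their theorems concerns even distances.

The even-distance half behaves differently. Zhang and Ge~\cite{ZG} found a linear $DPL(11,6)$ code, so the conjecture needs a second exception. They also proved, by group-ring methods, that $n=3$ and $n=11$ are the only dimensions $n\ge3$ with a linear $DPL(n,6)$ code. In dimension three, Minkowski's density bound rules out linear codes of larger even distance. The question left by these results is whether further exceptions occur for even $d\ge8$. We show that there are none among linear codes.

\begin{theorem}\label{thm:main}
If $n\ge3$ and $d\ge8$ is even, then there is no linear $DPL(n,d)$ code.
\end{theorem}

Linearity is used essentially, and we make no claim about nonlinear codes. For linear codes the list of parameters is now complete.

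\begin{corollary}\label{cor:class}
Let $n\ge1$ and $d\ge3$. A linear $DPL(n,d)$ code exists if and only if $n\le2$, $d\le4$, or $(n,d)\in\{(3,6),(11,6)\}$.
\end{corollary}

The theorem also applies to linear codes over $\Z/m\Z$ with $m\ge d$, by taking inverse images in $\Z^n$. It has a further consequence for the degree--diameter problem for abelian Cayley graphs~\cite{DF}. Let $BC(2n,k)$ be the largest order of a simple bipartite abelian Cayley graph of degree $2n$ and diameter at most $k$. Counting words gives the Moore-type bound $BC(2n,k)\le|D_n(k-1)|$.

\begin{corollary}\label{cor:moore}
For $n\ge3$ and $k\ge3$, one has $BC(2n,k)\le|D_n(k-1)|-2$, except that $BC(6,3)=38$ and $BC(22,3)=486$ attain the Moore-type bound.
\end{corollary}

Our starting point is the central idea of~\cite{CHL}. The vectors of one shell that have a common image in $\Z^n/L$ partition the signed coordinate directions. Counting the directions gives a congruence for the number of repeated coordinates, and adding the vectors gives a scalar identity in the quotient. From~\cite{CHL} we also adapt the shadow count, the integer gap inequality, the autocorrelation bound, and the collision argument for scalar kernels. The oddness of the quotient order, which is used throughout that paper, is not available here.

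Write $d=2r+2$ and $2n=(r+1)q-c$ with $0\le c\le r$. The rank proof of Fisher's inequality~\cite{Bose}, applied to the next shell, gives $2n\ge(r+1)^2$. Second moments then exclude $1\le c\le r-1$. The two remaining classes contain the two exceptional codes of distance six, and each needs a new argument. For $c=0$, multiplication by $q$ has a small image, so many directions have the same multiple. We show that such coincidences force more large fibers than the second moment allows. For $c=r$, we reflect pairs of repeated coordinates and produce fibers with too many of them. Orbit inequalities and spectral estimates are not needed.

Section~\ref{sec:prelim} contains the cited results and the notation. Section~\ref{sec:fibers} develops the fiber identities and the moment bounds. Section~\ref{sec:uniform} proves the dimension bound and treats the three kinds of remainder. Section~\ref{sec:small} disposes of the parameters left at small radii and finishes the proofs.

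\section{Preliminaries}\label{sec:prelim}

Two known classifications are used only for the corollaries.

\begin{lemma}[{\cite[Theorem~1.1]{CHL}, \cite[Theorem~1.3]{ZG}}]\label{lem:known}
Let $n\ge3$. There is no linear $DPL(n,d)$ code with odd $d\ge5$. A linear $DPL(n,6)$ code exists if and only if $n\in\{3,11\}$.
\end{lemma}

Put $S_j=\{\bx\in\Z^n:\|\bx\|=j\}$ and $\sigma_j=|S_j|$. Write $\bz\preceq\bw$ if $\|\bz\|+\|\bw-\bz\|=\|\bw\|$, and let $A_j(\bw)$ be the number of $\bz\in S_j$ with $\bz\preceq\bw$. Clearly $A_j(\bw)=A_{\|\bw\|-j}(\bw)$. The only cited lemma needed for Theorem~\ref{thm:main} is the following.

\begin{lemma}[{\cite[Lemma~3.5]{CHL}}]\label{lem:rank}
If $\|\bw\|=M$ and $0\le i\le j\le M/2$, then $\binom Mi A_j(\bw)\le\binom Mj A_i(\bw)$.
\end{lemma}

Put $N=2n$, $\cP_j=S_j\cup S_{j-2}\cup\cdots$, and $p_j=|\cP_j|$. Sets of negative index are empty. The series $F(z)=\sum_j\sigma_jz^j=\bigl((1+z)/(1-z)\bigr)^n$ satisfies $F'=NF/(1-z^2)$. Hence, for $j\ge1$,
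\begin{equation}\label{eq:rec}
 j\sigma_j=Np_{j-1},\qquad p_j=p_{j-2}+\frac Njp_{j-1},\qquad
 p_{j-1}\le\frac jNp_j,\qquad \sigma_{j-1}\le\frac jN\sigma_j .
\end{equation}
The sequences $(\sigma_j)$ and $(p_j)$ are nondecreasing. All numerical values of $p_j$ below come from this recurrence.

The $N$ elements of $S_1$ are called \emph{directions}. For $\ba=\pm\be_i$ put $x_{\ba}=\pm x_i$. The signed support of $\bx$ is $\cS(\bx)=\{\ba:x_{\ba}>0\}$, and $s(\bx)$ is its size. A direction is \emph{heavy} in $\bx$ if $x_{\ba}\ge2$, and $h(\bx)$ is the number of heavy directions. Put $\df(\bx)=\|\bx\|-s(\bx)$ and $t_+=\max\{t,0\}$.

There are $2^s\binom ns\binom{j-1}{s-1}$ vectors in $S_j$ with support size $s$. As in~\cite{CHL}, this gives
\begin{equation}\label{eq:def}
 \sum_{\bx\in S_j}\df(\bx)=(j-1)\sigma_{j-1},\qquad
 \sum_{\bx\in S_j}\df(\bx)(\df(\bx)-1)=(j-1)(j-2)\sigma_{j-2}.
\end{equation}
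In particular,
\begin{equation}\label{eq:edges}
 \sum_{\bx\in S_j}s(\bx)=j\sigma_j-(j-1)\sigma_{j-1}=N(p_{j-1}-p_{j-2}).
\end{equation}
Subtracting $(i-1)\ba$ from $\bx$ shows that the number of pairs $(\bx,\ba)\in S_j\times S_1$ with $x_{\ba}\ge i$ is $\sum_{\bu\in S_{j-i+1}}s(\bu)$. Summing by means of~\eqref{eq:edges} gives
\begin{equation}\label{eq:levels}
 \sum_{\bx\in S_j}\sum_{\ba}(x_{\ba}-i)_+=(j-i)\sigma_{j-i}\qquad(1\le i\le j).
\end{equation}
For $j\ge2$, equations~\eqref{eq:def} and~\eqref{eq:levels} yield
\begin{align}
 \sum_{\bx\in S_j}s(\bx)(s(\bx)-1)&=j(j-1)\sigma_j-2(j-1)^2\sigma_{j-1}+(j-1)(j-2)\sigma_{j-2},\label{eq:ss}\\
 \Phi_j:=\sum_{\bx\in S_j}\bigl(s(\bx)(s(\bx)-1)+h(\bx)\bigr)
 &=j(j-1)\sigma_j-(j-1)(2j-3)\sigma_{j-1}+(j-2)^2\sigma_{j-2}.\label{eq:phi}
\end{align}
Each summand of $\Phi_j$ is at most $j(j-1)$, so $\Phi_j\le j(j-1)\sigma_j$.

Let $L$ be a linear $DPL(n,2r+2)$ code, and let $\pi:\Z^n\to G=\Z^n/L$ be the quotient map. The quotient has a bipartite structure.

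\begin{lemma}\label{lem:even}
Every vector of $L$ has even norm. If $G_j$ denotes the image of the vectors whose norm is congruent to $j$ modulo two, then $\pi$ maps $\cP_r$ bijectively onto $G_r$.
\end{lemma}
\begin{proof}
For each direction $\ba$, the double sphere $B_n(r)\cup(\ba+B_n(r))$ is the disjoint union of $\cP_r$ and $\ba+\cP_r$. It has diameter $2r+1$ and cardinality $|G|$, so it maps bijectively onto $G$. Thus translation by any $\pi(\ba)$ interchanges $\pi(\cP_r)$ with its complement. Both assertions follow.
\end{proof}

Until Section~\ref{sec:completion} we assume that such a code exists with $n\ge3$ and $r\ge3$. We put
\[
 k=r+1,\qquad v=p_r=|G_0|,\qquad N=kq-c\quad(0\le c\le r),
\]
and we write $G_0[j]=\{g\in G_0:jg=0\}$. Two vectors with the same image are equal or at distance at least $2k$.

\section{Fibers, blocks, and moment inequalities}\label{sec:fibers}

We first describe how the shells $S_{r+1}$ and $S_{r+2}$ map to $G$. We then bound the second moments of the numbers of repeated coordinates.

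\subsection{The fiber partition and its scalar identity}

Put $Q=\pi(\cP_{r-1})$ and $\cD=G_k\setminus Q$. Then $|Q|=p_{r-1}$ and $\pi(S_k)\subseteq\cD$. For $y\in\cD$ define
\[
 F_y=\{\bx\in S_k:\pi(\bx)=y\},\qquad f_y=|F_y|,\qquad X_y=\sum_{\bx\in F_y}\df(\bx).
\]
The \emph{excess} of a vector $\bx$ is the multiset containing each $\ba\in\cS(\bx)$ exactly $x_{\ba}-1$ times. Let $\bdel_y$ be the sum of the $X_y$ directions in the excesses of the members of $F_y$. A direction is \emph{heavy at} $y$ if it is heavy in some member of $F_y$. The next lemma is the even-distance form of~\cite[Lemma~3.2]{CHL}.

\begin{lemma}\label{lem:fiber}
For $y\in\cD$, the signed supports of the members of $F_y$ partition $S_1$. Moreover $f_y\ge q$, and
\[
 X_y=c+k(f_y-q),\qquad f_y\,y=\pi(\bdel_y).
\]
A direction $\ba$ is heavy at $y$ if and only if $y-2\pi(\ba)\in Q$.
\end{lemma}
\begin{proof}
Let $\bu$ be the unique vector of $\cP_r$ with $\pi(\bu)=y-\pi(\ba)$. Since $y\notin Q$, the vector $\bu+\ba$ has norm $k$. It therefore lies in $F_y$ and has $\ba$ in its support. Conversely, any $\bx\in F_y$ with $\ba\in\cS(\bx)$ satisfies $\bx-\ba=\bu$. This proves the partition.

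Counting directions gives $X_y=kf_y-N\ge0$, and hence $f_y\ge q$. The sum of all directions is zero, so $\bdel_y=\sum_{\bx\in F_y}\bx$.

If $y=\pi(\bu+2\ba)$ with $\bu\in\cP_{r-1}$, then $\bu+2\ba$ has norm $k$, so $\ba$ is heavy in it. The converse is immediate.
\end{proof}

Let $\cM=\{y\in\cD:f_y=q\}$ be the set of points with \emph{minimum} fiber. Collisions between such points will be controlled by the following analogue of~\cite[Lemma~3.8]{CHL}.

\begin{lemma}\label{lem:auto}
If $0\ne g\in G_0$, then $|Q\cap(g+Q)|\le2p_{r-2}$.
\end{lemma}
\begin{proof}
For each $\bw\in\pi^{-1}(g)$ fix a direction $\ba=\ba(\bw)\in\cS(\bw)$. If $\bu,\bu'\in\cP_{r-1}$ and $\bu-\bu'=\bw$, then $u_{\ba}>0$ or $u'_{\ba}<0$. In the first case, send $(\bu,\bu')$ to $(\bu-\ba,\bu'-\ba)\in\cP_{r-2}\times\cP_r$. This map preserves the difference, so it is injective. The first entry of an image determines the second, because $\pi$ is injective on $\cP_r$. Thus the first case occurs at most $p_{r-2}$ times. The second case is symmetric.
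\end{proof}

\subsection{Blocks at a boundary point}

For $\bb\in S_r$ put
\[
 V_{\bb}=S_1\setminus\cS(\bb),\qquad \cB_{\bb}=\{\bt\in S_{r+2}:\pi(\bt)=\pi(\bb)\}.
\]
We call the members of $\cB_{\bb}$ \emph{blocks}, and say that a block \emph{contains} the directions in its signed support.

\begin{lemma}\label{lem:blocks}
The sets $\cB_{\bb}$ partition $S_{r+2}$, and every block in $\cB_{\bb}$ has its signed support in $V_{\bb}$. Two distinct nonopposite directions of $V_{\bb}$ lie in exactly one block. Each direction of $V_{\bb}$ is heavy in exactly one block.
\end{lemma}
\begin{proof}
A vector $\bt\in S_{r+2}$ is at distance at least $2r+2$ from its representative $\bb\in\cP_r$. Hence $\|\bb\|=r$ and the two signed supports are disjoint.

Let $\bw\in S_2$ with $\cS(\bw)\subseteq V_{\bb}$, and let $\bu\in\cP_r$ represent $\pi(\bb-\bw)$. The vector $\bt=\bu+\bw$ has image $\pi(\bb)$. It differs from $\bb$, because $\|\bb-\bw\|=r+2$. Hence $\|\bt\|=r+2$ and $\bw\preceq\bt$. The uniqueness of $\bu$ shows that no other block lies above $\bw$. Now take $\bw=\ba+\ba'$ or $\bw=2\ba$.
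\end{proof}

A rank computation bounds the number of blocks from below.

\begin{lemma}\label{lem:fisher}
Let $\bb\in S_r$ and $s=s(\bb)$. Then $|\cB_{\bb}|\ge1$, and the following hold.
\begin{enumerate}
\item[\textup{(i)}] If $s\le n-1$, then $|\cB_{\bb}|\ge n$.
\item[\textup{(ii)}] If $s\le n-2$, then $|\cB_{\bb}|\ge4$.
\item[\textup{(iii)}] If $s\le n-2$ and $N-s\ge7$, then $|\cB_{\bb}|\ge N-s$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $V_{\bb}$ is nonempty and contains $n-s$ opposite pairs. Let $\rho_{\ba}\ge1$ be the number of blocks containing $\ba$. If $\pm\be\in V_{\bb}$, then $\rho_{\ba}\ge2$ for every $\ba\ne\pm\be$, since no block contains both $\be$ and $-\be$. The Gram matrix of the incidence vectors of the directions is $J+\Delta$, where $J$ is the all-one matrix. Here $\Delta_{\ba,\ba}=\rho_{\ba}-1$, $\Delta_{\ba,-\ba}=-1$, and all other entries of $\Delta$ vanish.

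For (i), keep one direction on each axis. The corresponding part of $\Delta$ is diagonal and nonnegative, with at most one zero on the diagonal. Thus $J+\Delta$ has a positive definite principal submatrix of order $n$.

For (ii), take two opposite pairs $\pm\be,\pm\be'$ in $V_{\bb}$. The four pairs $\{\pm\be,\pm\be'\}$ lie in distinct blocks.

For (iii), every $\rho_{\ba}$ is at least two. Hence $\Delta$ is positive definite unless $\rho_{\ba}=\rho_{-\ba}=2$ for some $\ba$. In that case $V_{\bb}\setminus\{\pm\ba\}$ is covered by the two blocks containing $\ba$, and also by the two containing $-\ba$. Distinct blocks share at most one direction, so $N-s\le6$, contrary to the hypothesis.
\end{proof}

\subsection{Shadows and second moments}

Let $h_y$ be the number of directions heavy at $y$. Let $h'_y$ be the number of directions $\ba$ with $x_{\ba}\ge3$ for some $\bx\in F_y$, and put $Z_y=h_y+h'_y$. Then $h_y\le Z_y\le X_y$. A sum over $y$ with no stated range is taken over $\cD$. By~\eqref{eq:levels},
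\begin{equation}\label{eq:first}
 \sum_yX_y=r\sigma_r,\qquad \sum_y(X_y-h_y)=(r-1)\sigma_{r-1},\qquad
 \sum_y(X_y-Z_y)=(r-2)\sigma_{r-2}.
\end{equation}
We also have
\begin{equation}\label{eq:D}
 |\cD|=p_r-p_{r-1}\le\sigma_r-\sigma_{r-1}+\sigma_{r-2}.
\end{equation}

Let $T_{ij}$ count the quadruples $(\bx,\bx',\ba,\ba')$ in which $\bx\ne\bx'$ belong to the same fiber, $x_{\ba}\ge i$, and $x'_{\ba'}\ge j$. We bound these numbers by the shadow method of~\cite[Lemma~3.6]{CHL}.

\begin{lemma}\label{lem:pairs}
One has $T_{22}\le\frac r{r-1}\Phi_r$ and $T_{23}\le\frac r{r-2}\Phi_{r-1}\le r(r-1)\sigma_{r-1}$. If $r\ge4$, then $T_{33}\le r(r-1)\sigma_{r-2}$.
\end{lemma}
\begin{proof}
Let $i,j\ge2$, and suppose that $l=k+1-i-j\ge0$. Put $M=2k-i-j=l+r$. Fix $\ba$ and $\ba'$, which are necessarily distinct. The vectors $\bx$ and $\bx'$ have disjoint signed supports, so
\[
 \bw=(\bx-i\ba)-(\bx'-j\ba')
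\]
has norm $M$ and satisfies $\bx-i\ba\preceq\bw$. By Lemma~\ref{lem:rank}, the number of pairs $(\bx,\bx')$ giving a fixed $\bw$ is at most
\[
 A_{k-i}(\bw)=A_{k-j}(\bw)\le\frac{r!\,l!}{(k-i)!\,(k-j)!}A_l(\bw).
\]
All the vectors $\bw$ that arise lie in one coset of $L$. If two of them were above the same $\bz\in S_l$, their distance would be at most $2r$. Thus each $\bz$ is counted for at most one $\bw$.

Every such $\bz$ has $z_{\ba}\ge0\ge z_{\ba'}$. Hence $\bu=\bz+\ba-\ba'$ lies in $S_{l+2}$ and satisfies $\ba-\ba'\preceq\bu$. A given $\bu$ arises from at most $s(\bu)(s(\bu)-1)+h(\bu)$ triples $(\bz,\ba,\ba')$. Therefore
\[
 T_{ij}\le\frac{r!\,l!}{(k-i)!\,(k-j)!}\Phi_{l+2},
\]
and the three stated bounds follow.
\end{proof}

Adding the pairs that lie within a single vector gives the second moments.

\begin{lemma}\label{lem:second}
One has
\begin{equation}\label{eq:hh}
 \sum_yh_y(h_y-1)\le r^2\sigma_r-(r^2-2)\sigma_{r-1}.
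\end{equation}
If $r\ge4$, then also
\begin{equation}\label{eq:ZZ}
 \sum_yZ_y(Z_y-1)\le r^2\sigma_r+r^2\sigma_{r-1}+r(2r-3)\sigma_{r-2}.
\end{equation}
\end{lemma}
\begin{proof}
Subtracting two distinct heavy directions shows that
$\sum_{\bx\in S_k}h(\bx)(h(\bx)-1)=\sum_{\bu\in S_{r-1}}s(\bu)(s(\bu)-1)$.
Add $T_{22}$ and use \eqref{eq:ss}, \eqref{eq:phi}, and Lemma~\ref{lem:pairs}. The left side of~\eqref{eq:hh} is then at most
\[
 r^2\sigma_r-(r^2-2)\sigma_{r-1}-\frac{(r-2)^3}{r-1}\sigma_{r-2}+(r-2)(r-3)\sigma_{r-3}.
\]
The last two terms have a negative sum, because $(r-1)(r-3)<(r-2)^2$.

In~\eqref{eq:ZZ}, the pairs within one vector contribute at most $r(r-1)\sigma_{r-1}$, by~\eqref{eq:def}. The remaining pairs contribute $T_{22}+2T_{23}+T_{33}$, where $T_{22}\le r^2\sigma_r-r(2r-3)\sigma_{r-1}+r(r-2)\sigma_{r-2}$. Adding these bounds proves~\eqref{eq:ZZ}.
\end{proof}

The congruence for $X_y$ gives a pointwise lower bound, as in~\cite[Lemma~3.7]{CHL}.

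\begin{lemma}\label{lem:gap}
For every integer $Y\le X_y$,
\begin{equation}\label{eq:gap}
 (Y-c)(Y-c-k)+r(X_y-Y)\ge0.
\end{equation}
Let $\Xi$ be the sum over $y\in\cD$ of the left side with $Y=h_y$. Then
\begin{equation}\label{eq:Xi}
 0\le\Xi\le-c(r-1-c)\sigma_r+\bigl(r^2-2r+2+c(r-3-c)\bigr)\sigma_{r-1}+c(c+k)\sigma_{r-2}.
\end{equation}
\end{lemma}
\begin{proof}
The product in~\eqref{eq:gap} is negative only when $c<Y<c+k$. In that case $X_y\ge c+k$ and $Y-c\le r$, which proves~\eqref{eq:gap}. For~\eqref{eq:Xi}, write the product as $Y(Y-1)-(2c+r)Y+c(c+k)$ and apply \eqref{eq:first}, \eqref{eq:D}, and \eqref{eq:hh}.
\end{proof}

\section{Uniform exclusion}\label{sec:uniform}

The block structure removes all dimensions with $N<k^2$. We then consider in turn the ranges $1\le c\le r-1$, $c=0$, and $c=r$.

\subsection{A rank obstruction}

We compare Lemma~\ref{lem:fisher} with the identity $\sum_{\bb\in S_r}|\cB_{\bb}|=\sigma_{r+2}$.

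\begin{proposition}\label{prop:dim}
One has $N\ge k^2$.
\end{proposition}
\begin{proof}
For $n=3$ we have $\sigma_j=4j^2+2$ when $j\ge1$. The shell $S_r$ has $6$ vectors of support size one and $12(r-1)$ of support size two. Lemma~\ref{lem:fisher} gives
\[
 16r+16=\sum_{\bb}(|\cB_{\bb}|-1)\ge3\cdot6+2\cdot12(r-1),
\]
which fails for $r\ge3$. For $n=4$ we have $\sigma_j=(8j^3+16j)/3$ when $j\ge1$, and the same count gives
\[
 16r^2+32r+32\ge6\cdot8+3\cdot24(r-1)+3\cdot32\binom{r-1}2.
\]
This says that $32r^2-104r+40\le0$, which also fails for $r\ge3$.

Next let $5\le n\le r+1$. Every block has norm greater than $n$, so it has a heavy direction. If $s(\bb)\le3$, then $|\cB_{\bb}|\ge|V_{\bb}|$ by Lemma~\ref{lem:fisher}(iii). By Lemma~\ref{lem:blocks}, every block in $\cB_{\bb}$ then has exactly one heavy direction. Take $\bb=r\be_1$, the block $\bt\in\cB_{\bb}$ in which $\be_2$ is heavy, and a vector $\bw\in S_2$ with $\bw\preceq\bt-2\be_2$. Put
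\[
 \bb'=\bb-2\be_1-\bw,\qquad \bt'=\bt-2\be_1-\bw.
\]
Since $\be_1\notin\cS(\bt)$, we have $\bb'\in S_r$, $s(\bb')\le3$, and $\bt'\in\cB_{\bb'}$. Both $-\be_1$ and $\be_2$ are heavy in $\bt'$, a contradiction.

Thus $n\ge r+2$, and Lemma~\ref{lem:fisher}(iii) applies to every $\bb\in S_r$. Counting the edges between $S_r$ and $S_k$ by~\eqref{eq:edges}, we obtain
\[
 \frac{Np_{r+1}}{k+1}=\sigma_{r+2}\ge\sum_{\bb\in S_r}(N-s(\bb))=N(p_r-p_{r-1}).
\]
Now $p_{r+1}=p_{r-1}+Np_r/k$ and $p_{r-1}\le rp_r/N$. Hence
\[
 \frac Nk+\frac{(k+2)(k-1)}N\ge k+1.
\]
The left side is convex in $N$. At $N=2k+2$ it is less than $2+2/k+k/2\le k+1$. At $N=k^2-1$ it equals $k+1-1/k+1/(k+1)$. As $N\ge2k+2$, we conclude that $N\ge k^2$.
\end{proof}

From now on $N\ge k^2$. By~\eqref{eq:rec},
\begin{equation}\label{eq:ratios}
 \sigma_r>(r+2)\sigma_{r-1},\qquad \sigma_{r-1}\ge\frac N{r-1}\sigma_{r-2}>(r+3)\sigma_{r-2}.
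\end{equation}

\subsection{Intermediate remainders}

The gap inequality with $Y=h_y$ or $Y=Z_y$ covers this range, apart from one class at radius three.

\begin{proposition}\label{prop:middle}
If $1\le c\le r-1$, then $(r,c)=(3,2)$.
\end{proposition}
\begin{proof}
The right side of~\eqref{eq:Xi} is convex in $c$. By~\eqref{eq:ratios}, its values at $c=1$ and $c=r-2$ are less than
\[
 -(r-2)\sigma_{r-1}+(r+2)\sigma_{r-2}\quad\text{and}\quad
 -(3r-8)\sigma_{r-1}+(r-2)(2r-1)\sigma_{r-2},
\]
respectively. Both expressions are negative, again by~\eqref{eq:ratios}. For the second we use $(3r-8)(r+3)-(r-2)(2r-1)=r^2+6r-26>0$. This excludes $1\le c\le r-2$.

Let $c=r-1$ and $r\ge4$. Sum~\eqref{eq:gap} with $Y=Z_y$, and apply \eqref{eq:first}, \eqref{eq:D}, and \eqref{eq:ZZ}. The terms in $\sigma_r$ cancel, leaving
\[
 0\le-r(r-2)\sigma_{r-1}+(8r^2-15r+4)\sigma_{r-2}.
\]
Therefore
\[
 N\le\frac{(r-1)(8r^2-15r+4)}{r(r-2)}=8r-7+\frac{5r-4}{r(r-2)}\le8r-5.
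\]
For $r\ge5$ this contradicts $N\ge k^2$. For $r=4$, the even integer $N\ge25$ is congruent to $2$ modulo $5$, so $N\ge32$. This is again a contradiction.
\end{proof}

\subsection{The zero remainder}

Throughout this subsection $c=0$, so $N=kq$ and $q\ge k$. Put
\[
 m=|qG_0|,\qquad R=\sum_y(f_y-q-1)_+.
\]
Two directions $\ba,\ba'$ belong to the same \emph{class} if $q\pi(\ba)=q\pi(\ba')$. There are at most $m$ classes. We first show that $m$ is small.

\begin{lemma}\label{lem:image}
One has $q\ge k+2$ and
\begin{equation}\label{eq:image}
 \frac Nm>q-r+\frac{NR}v.
\end{equation}
In particular, $m<N/3$ and $m<k(k+2)/3$.
\end{lemma}
\begin{proof}
Since $\sum_yf_y=\sigma_k=qv$, we have $\sum_y(f_y-q-1)=(q+1)p_{r-1}-v$. Using $p_{r-1}<rv/N$, we obtain
\begin{equation}\label{eq:M0}
 |\cM|=v-(q+1)p_{r-1}+R>\frac{(q-r)v}N+R.
\end{equation}
Every $y\in\cM$ has $X_y=0$, and hence $qy=0$. Thus $\cM$ lies in one coset of $G_0[q]$, so $|\cM|\le v/m$. This proves~\eqref{eq:image}.

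Call $\ba\in V_{\bb}$ \emph{thin} if $y=\pi(\bb-\ba)$ belongs to $\cM$. The blocks containing $\ba$ are the vectors $\bx+\ba$ with $\bx\in F_y\setminus\{\bb-\ba\}$. Hence a thin direction lies in exactly $q-1$ blocks. Each such $\bx$ has support size $k$, and at most one has $\ba$ in its support. So at least $q-2$ of these blocks have support size $k+1$.

Each pair $(y,\ba)\in\cM\times S_1$ arises in this way from exactly one $\bb\in S_r$. Since $N|\cM|>(q-r)\sigma_r$ by~\eqref{eq:M0}, some $\bb$ has at least $q-r+1\ge2$ thin directions. Let $\ba\ne\ba'$ be two of them. As $q-2\ge2$, some block of support size $k+1$ contains $\ba$ but not $\ba'$. Its directions other than $-\ba'$ lie in distinct blocks containing $\ba'$. Therefore $q-1\ge k$.

There are now at least three thin directions, so we may choose $\ba'\ne\pm\ba$. As $q-2\ge3$, we may also choose the block to avoid both $\ba'$ and $-\ba'$. The same argument gives $q-1\ge k+1$. The last assertion follows from $m<kq/(q-r)$.
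\end{proof}

Call $\bb\in S_r$ \emph{light} if $s(\bb)=r$. For light $\bb$ and $\ba\in\cS(\bb)$, the direction $\ba$ is heavy at $y_{\ba}=\pi(\bb+\ba)$, so $f_{y_{\ba}}\ge q+1$. A pair consisting of a light $\bb$ and a class is \emph{exceptional} if equality holds for two distinct directions of $\cS(\bb)$ in that class. The scalar identity shows that this is rare.

\begin{lemma}\label{lem:exceptional}
If $r\ge6$, there are at most $4mp_{r-4}$ exceptional pairs.
\end{lemma}
\begin{proof}
Let $\ba,\ba'\in\cS(\bb)$ be the two directions, and put $\bet=\bdel_{y_{\ba}}-\ba$. This is the sum of the $r$ directions in the excesses of the members of $F_{y_{\ba}}\setminus\{\bb+\ba\}$. Hence $\bet\in\cP_r$, and Lemma~\ref{lem:fiber} gives
\begin{equation}\label{eq:eta0}
 \pi(\bet)=\pi(\bb)+qy_{\ba}.
\end{equation}
Since $qy_{\ba}=qy_{\ba'}$, the direction $\ba'$ gives the same vector $\bet$. We claim that
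\begin{equation}\label{eq:small-eta}
 \|\bet\|+s(\bet)\le r.
\end{equation}

This is clear if $\bet=\mathbf0$. Otherwise let $\be\in\cS(\bet)$. There are $\bx\in F_{y_{\ba}}\setminus\{\bb+\ba\}$ and $\bx'\in F_{y_{\ba'}}\setminus\{\bb+\ba'\}$ with $x_{\be},x'_{\be}\ge\eta_{\be}+1$. By the fiber partition, $\ba\notin\cS(\bx)$ and $\ba'\notin\cS(\bx')$. Thus $\bx-\ba$ and $\bx'-\ba'$ are blocks in $\cB_{\bb}$, and $\be$ is heavy in both. By Lemma~\ref{lem:blocks}, they are the same block $\bt$.

The block $\bt$ contains $-\ba$ and $-\ba'$, so it does not depend on $\be$. Consequently $t_{\be}\ge\eta_{\be}+1$ for every $\be\in\cS(\bet)$, with one further unit if $\be\in\{-\ba,-\ba'\}$. Hence $\|\bet\|+s(\bet)+2\le\|\bt\|=r+2$, which proves~\eqref{eq:small-eta}.

A vector of $\cP_r$ satisfying~\eqref{eq:small-eta} either lies in $\cP_{r-4}$, or lies in $S_{r-2}$ and has support size at most two. There are at most $(r-3)N^2/2\le(r-3)p_2$ vectors of the second kind. This is at most $3p_{r-4}$: equality holds for $r=6$, while $p_{r-4}\ge p_3\ge Np_2/3$ for $r\ge7$. Finally, by~\eqref{eq:eta0}, the vector $\bet$ and the element $qy_{\ba}$ determine both $\bb$ and the class. The element $qy_{\ba}$ has at most $m$ possible values.
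\end{proof}

On the other hand, the support of a light vector often meets a class more than once. Let $\gamma(\bb)$ be the number of classes meeting $\cS(\bb)$.

\begin{lemma}\label{lem:birthday}
Let $0<\omega\le N-2r$ and $2+\omega\le N/m$. Then
\[
 \frac Nv\sum_{\bb\text{ light}}(r-\gamma(\bb))\ge\kappa\omega,\qquad\text{where}\quad
 \kappa=\binom r2\left(1-\frac{(r-2)\omega}{3N}\right)\exp\left(-\frac{r(r-1)}{N-3r}\right).
\]
\end{lemma}
\begin{proof}
Choose a uniformly random light vector one direction at a time. After $i$ choices, the next direction is uniform among $N-2i$ possibilities. A class of size $x$ is therefore missed with probability at least
\[
 \psi(x)=\prod_{i=0}^{r-1}\left(1-\frac x{N-2i}\right)_+ .
\]
The function $\psi$ is a product of nonnegative, nonincreasing, convex functions, so it is convex. Also $\psi(0)=1$. Hence the mean of $\gamma(\bb)$ is at most $m(1-\psi(N/m))$, and $(1-\psi(x))/x$ is nonincreasing. Taking $x=2+\omega$ and telescoping, we see that the mean is at most
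\[
 \frac{N(1-\psi(x))}x=\sum_{i=0}^{r-1}\prod_{j<i}\left(1-\frac\omega{N-2j-2}\right)
 \le\sum_{i=0}^{r-1}\left(1-\frac\omega N\right)^i
 \le r-\binom r2\frac\omega N+\binom r3\frac{\omega^2}{N^2}.
\]

The number of light vectors is $\prod_{i=0}^{r-1}(N-2i)/(i+1)$. By~\eqref{eq:rec}, we have $p_{i+1}/p_i\le(N+i(i+1)/N)/(i+1)$. For $0\le i<r$,
\[
 \frac{N+i(i+1)/N}{N-2i}\le1+\frac{2i}{N-3r}.
\]
Thus there are at least $v\exp(-r(r-1)/(N-3r))$ light vectors, and the lemma follows.
\end{proof}

We now compare these two counts with the second moment.

\begin{proposition}\label{prop:zero}
If $c=0$, then $r\le5$ or $(r,q)\in\{(7,10),(9,12)\}$.
\end{proposition}
\begin{proof}
Suppose otherwise. Let $\Lambda$ be the sum of $h_y$ over all $y$ with $f_y\ge q+2$, and put $\lambda=N\Lambda/v$. For these $y$ we have $X_y\ge2k$. Their summands in $\Xi$ are therefore at least
\[
 h_y^2-(2r+1)h_y+2rk\ge\bigl(2\sqrt{2rk}-2r-1\bigr)h_y\ge\frac{4r+2}5h_y .
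\]
All other summands are nonnegative. Since $r\ge6$, inequality~\eqref{eq:Xi} gives
\[
 \Lambda\le\frac{5(r^2-2r+2)}{4r+2}\sigma_{r-1}\le\frac54(r-2)\sigma_{r-1},
 \qquad 0\le\lambda\le\lambda^*:=\frac54r(r-2).
\]
For the same $y$ we also have $h_y\le X_y\le2k(f_y-q-1)$. Hence $R\ge\Lambda/(2k)$.

Put $\nu=2$ for $r\in\{6,7,8,9,10,12\}$ and $\nu=1$ for the other radii. Then $q\ge k+1+\nu$. This follows from Lemma~\ref{lem:image}, from the exclusion of the two listed pairs, and from the fact that $q$ is even when $r$ is even. Define
\[
 N_0=k(k+1+\nu),\qquad \omega=\nu+\frac\lambda{2k},\qquad \omega^*=\nu+\frac{\lambda^*}{2k}.
\]
Then $N\ge N_0$, and~\eqref{eq:image} shows that Lemma~\ref{lem:birthday} applies to $\omega$.

Suppose that a class meets the support of a light vector $\bb$ in $j\ge1$ directions. Unless the pair is exceptional, at least $j-1$ of these directions have $f_{y_{\ba}}\ge q+2$. The pair $(y_{\ba},\ba)$ determines $\bb$, and $\ba$ is heavy at $y_{\ba}$. Therefore
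\[
 \sum_{\bb\text{ light}}(r-\gamma(\bb))\le\Lambda+4(r-1)mp_{r-4}.
\]
Use Lemma~\ref{lem:birthday}, the bound $m<N/3$, and~\eqref{eq:rec}. We obtain
\begin{equation}\label{eq:budget}
 \kappa_0\left(\nu+\frac\lambda{2k}\right)\le\lambda+\theta,\qquad
 \theta=\frac{4r(r-1)^2(r-2)(r-3)}{3N_0^2},
\end{equation}
where $\kappa_0$ is any positive lower bound for the value of $\kappa$ at $(N,\omega)=(N_0,\omega^*)$.

Let $r\ge13$. Then $N_0=k(r+3)$ and $\omega^*\le5k/8$. Moreover,
\[
 \exp\left(-\frac{r(r-1)}{r^2+r+3}\right)\ge\frac1e\left(1+\frac{2r+3}{r^2+r+3}\right)\ge\frac{r+3}{ek}.
\]
Hence the value of $\kappa$ at $(N_0,\omega^*)$ is at least
\[
 \binom r2\left(1-\frac{5(r-2)}{24(r+3)}\right)\frac{r+3}{ek}=\frac{r(r-1)(19r+82)}{48ek}>2k.
\]
The last inequality holds at $r=13$, since $156\cdot329>261\cdot14^2$ and $261>96e$. It persists because $r(r-1)/k^2$ increases with $r$. Taking $\kappa_0=2k$ in~\eqref{eq:budget} gives $2k\le\theta<4r/3$, a contradiction.

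For $6\le r\le12$, substitution gives $\theta<r-5$ and the following admissible values of $\kappa_0$. The last row is rounded down.
\[
\begin{array}{c|ccccccc}
 r&6&7&8&9&10&11&12\\\hline
 N_0&70&88&108&130&154&168&208\\
 \kappa_0&7.7&10.2&12.9&15.9&19.3&21.6&26.8\\
 \kappa_0\omega^*-\lambda^*&1.9&4.5&8.8&15.6&26.3&9.2&58.2
\end{array}
\]
Every entry of the last two rows exceeds $r-5$. Thus~\eqref{eq:budget} fails at both $\lambda=0$ and $\lambda=\lambda^*$. It is linear in $\lambda$, so it fails on the whole interval.
\end{proof}

\subsection{The terminal remainder}

Throughout this subsection $c=r$. Since $N+r=kq$ and $N$ is even, $r$ is even. It follows that $r\ge4$ and
\begin{equation}\label{eq:progression}
 N\in\{k^2+1,\ k^2+1+2k,\ k^2+1+4k,\ \dots\}.
\end{equation}
We abbreviate $A=p_{r-1}$ and $B=p_{r-2}$. Equations \eqref{eq:rec} and~\eqref{eq:first} give
\begin{equation}\label{eq:terminal-counts}
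 r|\cD|=NA-r(A-B),\qquad |\cD\setminus\cM|\le\frac1k\sum_y(X_y-r)=\frac rk(A-B),\qquad
 \sum_y(X_y-h_y)=NB.
\end{equation}
For $y\in\cM$ we have $\bdel_y\in\cP_r$ and $\pi(\bdel_y)=qy$. A collision count shows that multiplication by $q$ is injective.

\begin{lemma}\label{lem:injective}
If $(r,N)\ne(4,26)$, then $G_0[q]=\{0\}$.
\end{lemma}
\begin{proof}
Suppose that $0\ne g\in G_0[q]$, and put $\cM'=\cM\cap(\cM-g)$. By~\eqref{eq:terminal-counts}, $|\cM|\ge v-2A$. Hence $|\cM'|\ge v-4A$ and
\[
 \sum_{y\in\cM'}h_y\ge r(v-4A)-NB.
\]

For $y\in\cM'$, injectivity on $\cP_r$ gives $\bdel_y=\bdel_{y+g}$. Let $\ba$ be heavy at $y$. Either $-\ba$ is also heavy at $y$, or $\ba\in\cS(\bdel_y)$, in which case $\ba$ is heavy at $y+g$. Thus the element $y-2\pi(\ba)$ of $Q$ stays in $Q$ after translation by $4\pi(\ba)$ or by $g$. Both translations are nonzero. By Lemma~\ref{lem:auto}, each direction is heavy at no more than $4B$ points of $\cM'$.

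It follows that $r(v-4A)\le5NB$. By~\eqref{eq:rec}, this gives $N\le9r-5$. The only pair in~\eqref{eq:progression} satisfying this bound is $(4,26)$.
\end{proof}

Next we show that multiplication by $2q-1$ is constant on many directions. Reflecting pairs of heavy directions then produces points with very large $h_y$.

\begin{lemma}\label{lem:reflect}
Suppose that $G_0[q]=\{0\}$, $2r/N\le\tau\le0.24$, and $(r-1)/N\le\varepsilon\le0.1$. Put
\[
 \alpha=(1-\tau)(1-\varepsilon),\qquad \mu_0=2-\frac{1-2\varepsilon}{\alpha-2\varepsilon}.
\]
Then $|G_0[2q-1]|\ge\mu_0N$, and
\begin{equation}\label{eq:reflect}
 \mu_0-\tau-2(1-\tau)\varepsilon\le\frac1{r-1}.
\end{equation}
\end{lemma}
\begin{proof}
Note that $B\le\varepsilon A$. For each direction put $U_{\ba}=\{\bu\in\cP_{r-1}:\pi(\bu+2\ba)\in\cM\}$. Lemma~\ref{lem:fiber} and~\eqref{eq:terminal-counts} give
\[
 \sum_{\ba}|U_{\ba}|=\sum_{y\in\cM}h_y\ge r|\cM|-NB\ge(N-2r)(A-B)\ge\alpha NA.
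\]
Let $\bu\in U_{\ba}$ and $y=\pi(\bu+2\ba)$. The vector $\bet=\bdel_y-\ba$ is a sum of $r-1$ directions, all heavy at $y$. Thus $\bet\in\cP_{r-1}$, every member of $\cS(\bet)$ is heavy at $y$, and
\begin{equation}\label{eq:eta}
 \pi(\bet)=q\pi(\bu)+(2q-1)\pi(\ba).
\end{equation}

Choose $\ba_0$ with $|U_{\ba_0}|\ge\alpha A$. Let $W$ be the set of directions $\ba$ with $(2q-1)\pi(\ba-\ba_0)=0$, and put
\[
 \mu=\frac1{NA}\sum_{\ba\in W}|U_{\ba}|\le\frac{|W|}N\le\frac{|G_0[2q-1]|}N .
\]
The map $\bu\mapsto q\pi(\bu)$ is injective on $\cP_{r-1}$. For $\ba\notin W$, equation~\eqref{eq:eta} and Lemma~\ref{lem:auto} therefore give $|U_{\ba}\cap U_{\ba_0}|\le2B$. Hence $|U_{\ba}|\le(1+2\varepsilon-\alpha)A$. Summing over all directions, we obtain
\[
 \alpha\le\mu+(1-\mu)(1+2\varepsilon-\alpha).
\]
This says that $\mu\ge\mu_0$, and proves the first assertion.

For $\bu\in\cP_{r-1}$, let $w_{\bu}$ be the number of $\ba\in W$ with $\bu\in U_{\ba}$. Then $\sum_{\bu}w_{\bu}=\mu NA$. If $w_{\bu}>0$, all these directions give the same vector $\bet_{\bu}$ in~\eqref{eq:eta}, and distinct vectors $\bu$ give distinct vectors $\bet_{\bu}$. Put
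\[
 E_{\bu}=\{\be\in\cS(\bet_{\bu}):\bu-2\be\notin\cP_{r-3}\}.
\]
At most $Np_{r-3}$ pairs $(\bu,\be)$ are removed by the last condition. Together with~\eqref{eq:def} and~\eqref{eq:rec}, this gives
\begin{equation}\label{eq:lost}
 \sum_{\bu:\,w_{\bu}>0}(r-1-|E_{\bu}|)\le(r-2)\sigma_{r-2}+(r-1)p_{r-3}+Np_{r-3}\le2(r-1)B.
\end{equation}

Suppose that $w_{\bu}>2r$ and $\be\in E_{\bu}$, and put $y^*=\pi(\bu-2\be)$. For each of the $w_{\bu}$ directions $\ba$, the direction $\be$ is heavy at $\pi(\bu+2\ba)$. Hence
\begin{equation}\label{eq:reflected}
 y^*+2\pi(\ba)\in Q.
\end{equation}
If $y^*$ were in $Q$, the minimum distance would force $\bu-2\be\in\cP_{r-1}$, and so $\bu-2\be\in S_{r-1}$. By~\eqref{eq:reflected}, it would also force $\bu-2\be+2\ba\in\cP_{r-1}$. This requires $-\ba\in\cS(\bu-2\be)$, which holds for at most $r-1$ directions. Therefore $y^*\in\cD$.

By~\eqref{eq:reflected} and Lemma~\ref{lem:fiber}, each $-\ba$ is heavy at $y^*$. Thus $h_{y^*}\ge w_{\bu}$. The direction $-\be$ is also heavy at $y^*$, and $y^*$ and $\be$ determine $\bu$. So a given $y^*$ arises from at most $h_{y^*}$ pairs $(\bu,\be)$. It follows that
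\[
 \sum_{\bu:\,w_{\bu}>2r}|E_{\bu}|(w_{\bu}-2r)\le\sum_yh_y(h_y-2r)_+\le\sum_y(h_y-r)^2.
\]
By \eqref{eq:first}, \eqref{eq:D}, \eqref{eq:hh}, and \eqref{eq:ratios}, the right side is at most
\[
 r\sigma_r-3(r-1)\sigma_{r-1}+r^2\sigma_{r-2}\le r\sigma_r=NA.
\]
By~\eqref{eq:lost}, the left side is at least $(r-1)\bigl(\mu NA-2rA-2(N-2r)B\bigr)$. Dividing by $(r-1)NA$ gives
\[
 \mu-\frac{2r}N-2\left(1-\frac{2r}N\right)\varepsilon\le\frac1{r-1}.
\]
Since $\tau+2(1-\tau)\varepsilon$ increases with $\tau$, inequality~\eqref{eq:reflect} follows.
\end{proof}

Three choices of $(\tau,\varepsilon)$ cover all but three parameter pairs.

\begin{proposition}\label{prop:terminal}
If $c=r$, then $(r,N)\in\{(4,26),(4,36),(6,50)\}$.
\end{proposition}
\begin{proof}
By~\eqref{eq:progression}, every other pair belongs to one of the rows below. Lemmas~\ref{lem:injective} and~\ref{lem:reflect} apply with the displayed values. The last two columns are rounded down.
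\[
\begin{array}{c|cc|cc}
 \text{range}&\tau&\varepsilon&\mu_0&\mu_0-\tau-2(1-\tau)\varepsilon\\\hline
 r=4,\ N\ge46&0.174&0.066&0.642&0.359\\
 r=6,\ N\ge64&0.19&0.08&0.564&0.244\\
 r\ge8,\ N\ge k^2+1&0.2&0.086&0.519&0.181
\end{array}
\]
The last entries exceed $1/3$, $1/5$, and $1/7$, respectively. This contradicts~\eqref{eq:reflect}.
\end{proof}

\section{Small radii and completion of the proof}\label{sec:small}

The three propositions on remainders leave a few cases. We exclude them using the order of the quotient and one further moment.

\subsection{The remaining parameters}

We start with the intermediate class at radius three.

\begin{lemma}\label{lem:r3}
The case $(r,c)=(3,2)$ is impossible.
\end{lemma}
\begin{proof}
Here $N\equiv2\pmod4$ and $N\ge18$. We claim that
\begin{equation}\label{eq:r3}
 (h_y-2)(Z_y-6)+2(X_y-Z_y)\ge0.
\end{equation}
If $h_y\le2$, then $Z_y\le4$ and the product is nonnegative. Thus we may assume that $h_y>2$ and $Z_y<6$. Then $X_y\ge6>Z_y$, so $h'_y\ge1$ and $h_y\le4$. This proves the claim.

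We have $\sigma_2=N^2/2$, $\sigma_3=(N^3+2N)/6$, and $|\cD|=(N^3-3N^2+8N-6)/6$. By~\eqref{eq:first},
\[
 \sum_yh_y=\frac{N^3-2N^2+2N}2,\qquad \sum_yh'_y=N(N-1),\qquad \sum_y(X_y-Z_y)=N.
\]
A vector of $S_4$ with a coordinate of magnitude at least three has only one heavy direction. Lemma~\ref{lem:pairs} therefore gives
\[
 \sum_yh_y(h_y-1)\le N(N-2)+\frac32N(N^2-3N+3),\qquad \sum_yh_yh'_y\le4N(N-1).
\]
The product in~\eqref{eq:r3} equals $h_y(h_y-1)-7h_y+12+h_yh'_y-2h'_y$. Summing~\eqref{eq:r3} now gives $N^2-23N+24\le0$, so $N=18$.

For this value, $q=5$, $p_2=163$, $v=996$, $|\cD|=833$, and $\sum_yX_y=2934$. Since $X_y\ge6$ outside $\cM$, we get $|\cM|\ge(6\cdot833-2934)/4=516$. But multiplication by five is injective on $G$ and maps $\cM$ into $\pi(\cP_2)$, which has only $163$ elements.
\end{proof}

For the zero remainder, we show that $v$ has too large a divisor coprime to $q$.

\begin{lemma}\label{lem:zero-small}
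The case $c=0$ is impossible if $r\le5$ or $(r,q)\in\{(7,10),(9,12)\}$.
\end{lemma}
\begin{proof}
Every divisor of $v$ that is coprime to $q$ divides $m=|qG_0|$. By Lemma~\ref{lem:image}, we have $q\ge k+2$ and $m<k(k+2)/3$.

For $r=3$ we have $3v=16q(2q^2+1)$. Hence $m\ge(2q^2+1)/3>8$.

For $r=4$ we have $3v=2n^4+10n^2+3$, so $v$ is odd. An odd prime $p$ dividing $q$ also divides $n$. Then $3v\equiv3\pmod{p^2}$, so $p\nmid v$. Hence $m=v>12$.

For $r=5$ we have $5v=2qK$, where $K=162q^4+180q^2+23$. The only possible common prime factor of $K$ and $q$ is $23$, and in that case $23^2\nmid K$. Hence $m\ge K/115>16$.

For $(r,q)=(7,10)$ and $(9,12)$, respectively, the recurrence gives
\[
 v=2^8\cdot16539391,\qquad v=2^3\cdot1807118262503.
\]
In each case the odd factor is coprime to $q$ and exceeds $k(k+2)/3$. All five cases therefore contradict the bound on $m$.
\end{proof}

Three terminal pairs are left.

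\begin{lemma}\label{lem:terminal-small}
The pairs $(r,N)=(4,26)$, $(4,36)$, and $(6,50)$ are impossible.
\end{lemma}
\begin{proof}
For the last two pairs, $2q-1=15$. Lemmas~\ref{lem:injective} and~\ref{lem:reflect} apply with $(\tau,\varepsilon)=(0.24,0.1)$, and give $|G_0[15]|>N/3\ge12$. However, the respective values of $v$ are $5\cdot14213$ and $22311751$. Both $14213$ and $22311751$ are coprime to $15$, so $|G_0[15]|\le5$.

For $(4,26)$ we have $v=19605$, so $G$ has a character $\chi$ of order three. It is nontrivial on $G_0$, and therefore $\sum_{\bx\in\cP_4}\chi(\pi(\bx))=0$. Let $j$ be the number of indices $i$ with $\chi(\pi(\be_i))\ne1$, and put $\xi=26-3j$. The character sum is the coefficient of $z^4$ in
\[
 \frac{(1-z^2)^{12}}{(1-z)^{26-2j}(1+z+z^2)^j}
 =\exp\left(\xi z+\frac{\xi-24}2z^2+\frac{26}3z^3+\frac{\xi-24}4z^4+\cdots\right).
\]
Consequently
\[
 \xi^4+6\xi^3-141\xi^2+70\xi+1584=0.
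\]
At $-16,-13,-4,-1,2,5,8$ this quartic takes the values $5328$, $-7776$, $-1080$, $1368$, $1224$, $-216$, $288$. Its four roots thus lie in $(-16,-13)$, $(-4,-1)$, $(2,5)$, and $(5,8)$. None of these intervals contains an integer congruent to $2$ modulo $3$.
\end{proof}

\subsection{Completion of the proof}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that a linear $DPL(n,2r+2)$ code exists with $n\ge3$ and $r\ge3$. Proposition~\ref{prop:dim} gives $2n\ge(r+1)^2$. Write $2n=(r+1)q-c$ with $0\le c\le r$.

The range $1\le c\le r-1$ is excluded by Proposition~\ref{prop:middle} and Lemma~\ref{lem:r3}. The case $c=0$ is excluded by Proposition~\ref{prop:zero} and Lemma~\ref{lem:zero-small}. The case $c=r$ is excluded by Proposition~\ref{prop:terminal} and Lemma~\ref{lem:terminal-small}. No value of $c$ remains.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:class}]
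Theorem~\ref{thm:main} and Lemma~\ref{lem:known} decide all cases with $n\ge3$ and $d\ge5$. The other parameters are realized by known codes. For odd $d$ these are the codes of Golomb and Welch~\cite{GW}. For $d=2k$, take $d\Z$ when $n=1$, and the lattice generated by $(k,k)$ and $(k,-k)$ when $n=2$. For $d=4$, take the kernel of $\bx\mapsto\sum_i(2i-1)x_i$ modulo $4n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:moore}]
Put $r=k-1$. Consider a bipartite abelian Cayley graph of degree $2n$ and diameter at most $k$. Suppose that its connection set has $j$ inverse pairs and $2n-2j$ involutions. The two parts have equal size, and every vertex of one part is a word of length at most $r$ with the parity of $r$. Thus half the order is at most the coefficient of $z^r$ in
\[
 \frac{(1+z)^{2n-2j}}{1-z^2}\left(\frac{1+z}{1-z}\right)^j .
\]
As in the proof of~\cite[Corollary~1.2]{CHL}, replacing a factor $(1+z)^2$ by $(1+z)/(1-z)$ strictly increases every coefficient of degree at least two. Hence the order is an even integer at most $2p_r=|D_n(r)|$, and equality requires $j=n$.

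In the case of equality, one generator from each inverse pair defines a homomorphism from $\Z^n$ onto the group, and this homomorphism is injective on $\cP_r$. Its kernel contains only vectors of even norm, because the graph is bipartite. Every vector of even norm at most $2r$ is a difference of two points of $\cP_r$. So the kernel has minimum distance at least $2k$, and it is a linear $DPL(n,2k)$ code.

Conversely, by Lemma~\ref{lem:even}, such a code gives a simple bipartite Cayley graph of degree $2n$, diameter at most $k$, and order $2p_r$. Corollary~\ref{cor:class} now gives the result, since $|D_3(2)|=38$ and $|D_{11}(2)|=486$.
\end{proof}

\end{document}
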